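\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\bas}{\bar\alpha_s}
\newcommand{\cS}{{\cal S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\begin{center}
{\LARGE\bf Balitsky's hierarchy for both projectile and target\\[2mm]
and the sum of large Pomeron loops}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The collision of two QCD dipole cascades is studied with the full BFKL kernel and the full dependence on transverse coordinates. We construct the high energy limit of the eikonal $S$-matrix, which contains all large Pomeron loops, and bound the error. The limit is unitary, symmetric and exactly boost invariant, and it obeys Balitsky's hierarchy in the projectile and in the target dipoles at once. We also show that, if the Born level eikonal is kept, no probabilistic modification of the cascade at high density is exactly boost invariant. Finally we find the target correlations and prove that they halve the exponent which governs the approach to the black disc.
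\end{abstract}

\section{Introduction}

At large $N_c$ the wave function of a fast hadron is a gas of colour dipoles, which multiply with rapidity by independent splittings \cite{MU}. In a collision two such cascades meet at some intermediate rapidity $Y_0$. The choice of $Y_0$ is a choice of frame and should drop out of the amplitude.

Levin and Lublinsky \cite{LL} showed that this requirement forces the amplitudes $\gamma_n$ of $n$ projectile dipoles to obey the dipole form of Balitsky's hierarchy \cite{B}. For an uncorrelated target the hierarchy reduces to the Balitsky-Kovchegov (BK) equation \cite{B,K}. Their result is one-sided. Only the projectile follows Mueller's cascade, and the correlations have to be supplied by a model of the target. They noted that boost invariance imposes a different, unknown, evolution law on the target dipoles, and left a symmetric description as an open problem.

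The obvious symmetric amplitude is obtained by evolving both sides with Mueller's cascade and exponentiating the two gluon exchange \cite{MU,MS,IM}. It sums the large Pomeron loops, those which cross $Y_0$. Its one Pomeron term is frame independent \cite{MS,NW}, but the full amplitude is not. Mueller and Salam \cite{MS} studied it analytically in a toy model without transverse dimensions, and numerically in QCD. The analytic summations in QCD \cite{LMP,LE}, reviewed in Ref.~\cite{CG}, use a simplified kernel or a factorised form of the dipole densities, together with a prescription for a divergent series. Deep in saturation they give $\ln S\simeq\frac12\ln S_{BK}$, as do the rare fluctuation arguments of Refs.~\cite{MS,IM}, whereas a semiclassical treatment of Braun's Hamiltonian gives $4\ln S_{BK}$ \cite{LE2}. A second line of work looks for a modified cascade which is exactly frame independent. It has succeeded in toy models but not in QCD \cite{MS,AV,KLL}.

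In this paper we sum the large loops without approximating the kernel or the densities. Each cascade leaves, at high energy, a positive random field $M(z)$ on the transverse plane. We prove that the $S$-matrix of two dipole systems $A$ and $B$ tends to
$$
\cS=\av{\exp\Big(-\lambda\int d^2z\,M_A(z)\,M_B(z)\Big)},\qquad
\lambda\simeq\frac{4\,\as^2\;e^{4\ln2\,\bas Y}}{(14\pi\zeta(3)\,\bas Y)^{3/2}},
$$
in every frame in which both are fast. The limit is exactly boost invariant when \emph{both} sides follow Mueller's cascade, and it solves Balitsky's hierarchy on both sides. This two-sided hierarchy and its solution are our main result. It is the elementary interaction that gets dressed, and the cascade stays as it is. We show that the opposite route is closed: with the Born level eikonal, the target evolution law sought in Ref.~\cite{LL} cannot be probabilistic.

In the last section we obtain the target correlations and prove that $-\ln\cS\simeq\ln^2\lambda/(8\ln2)$, which is half the BK value.

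We work in the leading logarithmic dipole model with fixed coupling, and the incoming dipoles are held fixed as the energy grows. Short Pomeron loops and $1/N_c$ corrections to the cascade are not included. The probabilistic tool is the additive martingale of a branching random walk \cite{BI}.

\section{The symmetric amplitude from two dipole cascades}

We treat transverse positions as complex numbers and use the rapidities $t=\bas(Y-Y_0)$, $s=\bas Y_0$ and $T=t+s$, with $\bas=\as N_c/\pi$. A dipole $a=(x_1,x_2)$ of size $r_a$ splits into $a'=(x_1,z)$ and $a''=(z,x_2)$ at the conformally invariant rate
\begin{equation}
dK=\frac{d^2z}{2\pi}\,\frac{r_a^2}{r_{a'}^2\,r_{a''}^2}\,.
\end{equation}
No cutoff is needed. As in Ref.~\cite{BE}, one may follow the larger daughter at each splitting. We call it the leading dipole. Let $\rho$ be the size of the smaller daughter divided by that of the parent. The splittings of the leading dipole form a Poisson process with the rate
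\begin{equation}\label{rate}
\frac{2\,d\rho}{\rho\,(1-\rho^2)}\qquad(\rho<1/2),
\end{equation}
and a finite rate for $\rho>1/2$. The displacements of its end points are therefore summable. Every smaller daughter starts an independent copy of the process.

Let the projectile $A$ and the target $B$ be finite sets of dipoles, such that no end point of $A$ is an end point of $B$. They evolve into random sets $A_t$ and $B_s$. The $S$-matrix is \cite{MU,MS}
\begin{equation}\label{S}
S(t,s)=\av{e^{-\frac12\as^2\,\Omega}},\qquad
\Omega=\sum_{c\in A_t}\sum_{d\in B_s}f(c,d),\qquad f=\ln^2|\eta|,
\end{equation}
where, for $a=(x_1,x_2)$ and $b=(y_1,y_2)$,
$$
\eta=\frac{(x_1-y_1)(x_2-y_2)}{(x_1-y_2)(x_2-y_1)},\qquad
|1-\eta|=\frac{r_a\,r_b}{|x_1-y_2|\,|x_2-y_1|}\,.
$$
Since $\Omega$ is additive in $A$ and in $B$, it is enough to estimate it for $A=\{a\}$ and $B=\{b\}$. Below, $C$ denotes constants which depend neither on the rapidities nor on $\as$.

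We first recall the known properties of the cascade which we need. The mean $h_t(a)=\langle\sum_{c\in A_t}h(c)\rangle$ solves the BFKL equation. In particular, for $0<p<2$,
\begin{equation}\label{chip}
(r^p)_t=e^{\chi_p t}\,r^p,\qquad \chi_p=2\psi(1)-\psi(p/2)-\psi(1-p/2),\qquad \omega\equiv\chi_1=4\ln2 .
\end{equation}
The equation for the two-dipole density \cite{MU,LL} integrates to
\begin{equation}\label{two}
\Big\langle\sum_{c,\tilde c\in A_t}h(c)\,\tilde h(\tilde c)\Big\rangle
=(h\tilde h)_t+\int_0^t du\,\Big(\int dK\,\big[h_{t-u}(a')\,\tilde h_{t-u}(a'')+(a'\leftrightarrow a'')\big]\Big)_u .
\end{equation}
Here $u$ is the rapidity at which the ancestors of $c$ and $\tilde c$ separate.

A conformally invariant function $g(a,b)$ depends on $\eta$ only, and so is symmetric in $a$ and $b$. Evolving either argument therefore gives the same function $g_\tau$, and $\langle\sum_{A_t}\sum_{B_s}g\rangle=g_{t+s}$ \cite{MS}.

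Let $G_\tau(a,c)$ be the mean density of dipoles $c$ with respect to $dc=d^2x_1d^2x_2/r_c^4$. In terms of Lipatov's eigenfunctions $E^{n,\nu}$ \cite{LI} one has (Ref.~\cite{NW}, Eqs.~(2.19) and (2.46))
\begin{align}
G_\tau&=\frac1{\pi^4}\sum_n\int d\nu\,\Big(\nu^2+\frac{n^2}4\Big)\,e^{\tau\chi(n,\nu)}\,\Phi_{n\nu},\label{G}\\
f_\tau&=\frac1{\pi^2}\sum_{n\ \rm even}\int d\nu\,
\frac{(\nu^2+n^2/4)\;e^{\tau\chi(n,\nu)}}{[\nu^2+(n-1)^2/4]\,[\nu^2+(n+1)^2/4]}\;\Phi_{n\nu},\label{f}
\end{align}
with $\Phi_{n\nu}(a,b)=\int d^2z\,E^{n,\nu}(a,z)E^{n,\nu*}(b,z)$ and $\chi(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi(\frac{1+|n|}2+i\nu)$.

All the eigenfunctions have the same modulus $E=E^{0,0}$. Hence $|\Phi_{n\nu}|\le\phi$, where
\begin{equation}
E(a,z)=\frac{r_a}{|x_1-z|\,|x_2-z|},\qquad
\phi(a,b)=\int d^2z\,E(a,z)E(b,z)=\int\frac{|1-\eta|\;d^2z}{|z|\,|z-1|\,|z-\eta|}\,.
\end{equation}
The function $\phi$ obeys $\phi_\tau=e^{\omega\tau}\phi$. It behaves as $2\pi|1-\eta|\ln(1/|1-\eta|)$ near $\eta=1$, and as $2\pi\big|\ln|\eta|\big|$ near $0$ and $\infty$.

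Let $m(\tau)$ be the right hand side of \eq{f} with $\Phi_{n\nu}$ replaced by 1. At large $n$ or $\nu$ we have $e^{\tau\chi}\sim(\nu^2+n^2/4)^{-\tau}$, so \eq{f} converges absolutely for $\tau>0$, and \eq{G} for $\tau>2$. At large $\tau$ both are dominated by $n=0$ and small $\nu$, where $\chi=\omega-14\zeta(3)\nu^2+O(\nu^4)$ and ${\rm Re}\,\Phi_{0\nu}=\phi+O(\nu^2)$. For fixed $a$ and $b$ this gives
\begin{equation}\label{m}
m(\tau)=\frac{8\,e^{\omega\tau}}{(14\pi\zeta(3)\,\tau)^{3/2}}\,\big[1+O(1/\tau)\big],\qquad
f_\tau=m(\tau)\,\big[\phi+O(1/\tau)\big].
\end{equation}
Since the spectral weights are positive, we also have, uniformly in the coordinates,
\begin{equation}\label{maj}
f_\tau\le m(\tau)\,\phi\quad(\tau>0),\qquad G_\tau\le C\,m(\tau)\,\phi\quad(\tau\ge3).
\end{equation}

For any invariant $g\ge0$, conformal symmetry gives
\begin{equation}\label{norm}
\int da\,E(a,z)\,g(a,b)=\|g\|\,E(b,z),\qquad \|g\|=\int\frac{d^2\eta}{|1-\eta|^4}\;g\,\phi .
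\end{equation}
The constant is found by setting $b=(0,\infty)$, $z=1$ and $x_1=\eta x_2$. For $z\to\infty$, \eq{norm} reads $\int da\,r_a\,g(a,b)=\|g\|\,r_b$. Inserting the second bound (\ref{maj}) into $g_\tau=\int dc\,G_\tau\,g$ we find
\begin{equation}\label{gb}
g_\tau\le C\,\|g\|\,m(\tau)\,\phi\qquad(\tau\ge3).
\end{equation}

We now construct the field $M$. Define
\begin{equation}
M_A^t(z)=e^{-\omega t}\sum_{c\in A_t}E(c,z).
\end{equation}
$E(c,z)$ is the size of $c$ after the inversion $x\to1/(x-z)$. For every $z$, the ratio $M^t_a(z)/E(a,z)$ is thus distributed, as a process in $t$, like $W_t=e^{-\omega t}\sum_c r_c$, the rescaled length of the chain grown from a unit dipole. By \eq{chip}, $W_t$ is a martingale of mean one.

Its convergence follows from the standard argument \cite{BI}. For $1<p<2$, Burkholder's inequality bounds the $p$-th moment of a pure jump martingale by a constant times the mean sum of the $p$-th powers of its jumps. With $r'$ and $r''$ the sizes of the daughters of a unit dipole,
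\begin{equation}\label{Lp}
\av{|W_{t'}-W_t|^p}\le C\int_t^{t'}du\;e^{(\chi_p-p\omega)u}\int dK\,(r'+r''-1)^p .
\end{equation}
The last integral is finite. The function $\chi_p$ is strictly convex, with $\chi_1=\omega$ and $\chi_{3/2}=6\ln2=\frac32\omega$. Hence $\chi_p<p\omega$ for $1<p<3/2$. Consequently $W_t\to W$ with $\av W=1$, and $M^t_a(z)\to M_a(z)$ with
\begin{equation}\label{Mconv}
\av{|M_a(z)-M_a^t(z)|}\le C\,e^{-\delta t}\,E(a,z)
\end{equation}
for some $0<\delta\le1$. For several dipoles, $M_A$ is the sum of independent fields $M_a$.

Our aim is to show that $\Omega/m(T)$ is close, event by event, to
$$
I(t,s)=\int d^2z\,M^t_A(z)\,M^s_B(z)=e^{-\omega(t+s)}\sum_{c\in A_t}\sum_{d\in B_s}\phi(c,d).
$$
This avoids the divergent multiple scattering series altogether. There are three steps.

The first step removes the spikes of $f$ at coinciding end points. Let $\tilde f=\min(f,T\phi)$, and let $\tilde\Omega$ be the corresponding sum. We have $0\le f-\tilde f\le f^2/(T\phi)$, and $\|f^2/\phi\|$ is finite. By \eq{gb},
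\begin{equation}\label{s1}
\langle|\Omega-\tilde\Omega|\rangle\le C\,m(T)/T .
\end{equation}
Moreover $\tilde f_\tau\le\mu(\tau)\,\phi$, where $\mu(\tau)=m(\tau)$ for $\tau\ge1$ and $\mu(\tau)=Te^\omega$ for $0\le\tau<1$.

The second step averages over the late branchings. Choose $3\le k\le T/4$ and put $t_0=\min(t,k)$, $s_0=\min(s,k)$ and $w_0=t_0+s_0$. The mean of $\tilde\Omega$ at given $A_{t_0}$ and $B_{s_0}$ is
$$
X=\sum_{c\in A_{t_0}}\sum_{d\in B_{s_0}}\tilde f_{T-w_0}(c,d)\;\le\;m(T-w_0)\,e^{\omega w_0}\,I(t_0,s_0).
$$
The prefactor on the right is $m(T)[1+O(k/T)]$, and $\av I=\phi$. By Eqs.~(\ref{m}) and (\ref{s1}), $\av X=m(T)[\phi+O(1/T)]$. The difference of the two sides is thus non-negative and has a small mean, so that
\begin{equation}\label{s2}
\av{\,|X/m(T)-I(t_0,s_0)|\,}\le C\,k/T .
\end{equation}

The third step bounds the fluctuations of $\tilde\Omega$ around $X$. The square $\tilde\Omega^2$ is a sum over two projectile dipoles and two target dipoles. Let $u$ be the rapidity at which the ancestors of the former separate, with $u=t$ if the two dipoles coincide. Define $v$ in the same way for the target. Split $\tilde\Omega$ into partial sums labelled by one ancestor in $A_{t_0}$ and one in $B_{s_0}$. At given $A_{t_0}$ and $B_{s_0}$, two partial sums are independent unless they share an ancestor which still has to evolve. In that case their covariance is at most the mean of their product. Hence $\langle(\tilde\Omega-X)^2\rangle$ is bounded by the part of $\langle\tilde\Omega^2\rangle$ with $u+v\ge k$.

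Apply \eq{two} to both cascades. The result is a Pomeron loop with two lines $\tilde f_{T-u-v}$. At given $u$ and $v$ it is at most $\mu^2(T-u-v)\,\Lambda_{u+v}(a,b)$. Depending on whether none, one or both of the pairs consist of distinct dipoles, $\Lambda$ is one of the invariant functions
\begin{align*}
\Lambda^{(0)}&=\phi^2,\qquad\qquad \Lambda^{(1)}=2\int dK_b\;\phi(a,b')\,\phi(a,b''),\\
\Lambda^{(2)}&=2\int dK_a\,dK_b\,\big[\phi(a',b')\,\phi(a'',b'')+\phi(a',b'')\,\phi(a'',b')\big].
\end{align*}
Their norms are finite. For $\|\phi^2\|$ this follows from the behaviour of $\phi$ at $\eta=0,1,\infty$. The Cauchy-Schwarz inequality for the measure $r_a\,da$ then gives
$$
\|\Lambda^{(1)}\|\,r_b\le2\|\phi^2\|\int dK_b\,\sqrt{r_{b'}r_{b''}}=2\kappa_1\|\phi^2\|\,r_b,\qquad
\kappa_1=\int\frac{d^2z}{2\pi\,|z|^{3/2}\,|1-z|^{3/2}}<\infty .
$$
For $\Lambda^{(2)}$ we apply the same inequality with the weights $(r_{a''}/r_{a'})^{\pm1/2}$. The measure $da\,dK_a$ is symmetric in its three points, so in each factor we can integrate over the point on which the squared function does not depend. This gives
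$$
\int da\,dK_a\;r_a\,h(a')\,\tilde h(a'')\le\kappa_2\Big(\int da\,r_ah^2\int da\,r_a\tilde h^2\Big)^{1/2},\qquad
\kappa_2=\int\frac{d^2z}{2\pi\,|z|\,|1-z|^{3/2}}<\infty ,
$$
and therefore $\|\Lambda^{(2)}\|\le4\kappa_1\kappa_2\|\phi^2\|$.

We can now use \eq{gb} and integrate over $u$ and $v$ at fixed $w=u+v$:
$$
\langle(\tilde\Omega-X)^2\rangle\le C\int_k^Tdw\,(w+2)\,m(w)\,\mu^2(T-w)+C\,m(T)\,\mu^2(0).
$$
For $w\le T-1$ we have $m(T-w)\le C\,m(T)\,w^{3/2}e^{-\omega w}$, so the integrand is at most $C\,m^2(T)\,w^{5/2}e^{-\omega w}$. The remaining contributions are at most $C\,T^3m(T)$. Since $\omega>2$,
\begin{equation}\label{s3}
\langle(\tilde\Omega-X)^2\rangle\le C\,m^2(T)\,e^{-2k}.
\end{equation}
In other words, only the early branchings of each cascade make $\Omega$ fluctuate.

By \eq{Mconv}, $\av{|I(t,s)-I(t_0,s_0)|}\le Ce^{-\delta k}$. We combine this with Eqs.~(\ref{s1}), (\ref{s2}) and (\ref{s3}) and choose $k=\delta^{-1}\ln T$. For large $T$, and in every frame,
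\begin{equation}\label{lln}
\av{\,|\Omega/m(T)-I(t,s)|\,}\le C\,\frac{\ln T}{T}\,.
\end{equation}
Define
\begin{equation}\label{cS}
\cS(A,B;\lambda)=\av{\exp\Big(-\lambda\int d^2z\,M_A(z)\,M_B(z)\Big)},\qquad \lambda=\tfrac12\,\as^2\,m(T).
\end{equation}
Using \eq{Mconv} once more, and $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$, we arrive at
\begin{equation}\label{main}
\boxed{\;\big|S(t,s)-\cS(A,B;\lambda)\big|\le C\,\lambda\,\Big(\frac{\ln T}{T}+e^{-\delta\min(t,s)}\Big).\;}
\end{equation}

The one Pomeron amplitude is asymptotically $\lambda\phi$. So $\lambda\sim1$ is the region where all multiple exchanges are equally important, and there \eq{cS} is exact as $\as\to0$. In fact $S-\cS\to0$ as $t,s\to\infty$ uniformly in $\as$. This is because both terms decrease with $\lambda$, and $\cS\to0$ as $\lambda\to\infty$ (Section 4).

\eq{lln} also covers the frames in which one side is slow. In the target rest frame, $s=0$, \eq{S} for one projectile dipole solves the BK equation. Its limit is
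\begin{equation}\label{BK}
\cS_{BK}(a,b;\lambda)=\av{\exp\Big(-\lambda\int d^2z\,M_a(z)\,E(b,z)\Big)} .
\end{equation}
The BK equation thus replaces the field of the target by its mean.

\section{Balitsky's chain for the projectile and for the target}

The dipoles of $A_t$ start independent cascades. Together with \eq{Mconv} this gives
\begin{equation}\label{branch}
M_A(z)=e^{-\omega t}\sum_{c\in A_t}M_c(z),
\end{equation}
with independent fields $M_c$. Substituting this and its analogue for $B$ into \eq{cS}, we obtain for all $t,s\ge0$
\begin{equation}\label{boost}
\av{\cS(A_t,B_s;\lambda)}=\cS\big(A,B;\lambda\,e^{\omega(t+s)}\big).
\end{equation}
This is exact boost invariance. If two dipole configurations scatter with $\cS$, and both follow Mueller's cascade, the amplitude depends on $t+s$ only. It is also clear from \eq{cS} that $0\le\cS\le1$ and that $\cS$ is symmetric in $A$ and $B$.

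\eq{boost} is the integrated form of two hierarchies. To display them, introduce the generating functional $Z_a[j]=\av{\exp(-\int d^2z\,j\,M_a)}$. By \eq{branch}, $Z_a[e^{\omega t}j]=\langle\prod_{c\in A_t}Z_c[j]\rangle$, or in differential form
\begin{equation}\label{Z}
\omega\int d^2z\;j(z)\,\frac{\delta Z_a}{\delta j(z)}=\int dK\,\big[Z_{a'}Z_{a''}-Z_a\big].
\end{equation}
The sum of the large loops is $\cS=\langle\prod_{a\in A}Z_a[\lambda M_B]\rangle$, and the distribution of $M_B$ is fixed by the same functional $Z$.

For $n$ projectile dipoles and $l$ target dipoles, define the amplitudes
$$
\gamma_{nl}(A|B)=-\sum_{A'\subseteq A}\ \sum_{B'\subseteq B}(-1)^{|A'|+|B'|}\,\cS(A',B';\lambda),
$$
so that $\gamma_{11}=1-\cS$. The sum over $A'$ produces $\langle\prod_i(1-Z_{a_i}[\lambda M_{B'}])\rangle$, and we apply \eq{Z} to each factor. We can equally well start with the sum over $B'$. Showing only the arguments which change, we find
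\begin{align}
\omega\lambda\,\frac{\partial\gamma_{nl}}{\partial\lambda}
&=\sum_{i=1}^n\int dK_{a_i}\big[\gamma_{nl}(a_i')+\gamma_{nl}(a_i'')-\gamma_{nl}(a_i)-\gamma_{n+1,l}(a_i',a_i'')\big]\nonumber\\
&=\sum_{j=1}^l\int dK_{b_j}\big[\gamma_{nl}(b_j')+\gamma_{nl}(b_j'')-\gamma_{nl}(b_j)-\gamma_{n,l+1}(b_j',b_j'')\big].\label{chain}
\end{align}
By \eq{m}, $\omega\lambda\,\partial/\partial\lambda$ becomes $\partial/(\bas\partial Y)$ at high energy. The first line is the chain of Ref.~\cite{LL}. The second is the same chain for the target, and \eq{cS} solves both.

One may ask whether exact boost invariance could be reached in the other way, by keeping the eikonal of \eq{S} and changing the cascade. We now show that it cannot. We allow any evolution of dipole configurations with non-negative probabilities, including mergings, swings and density dependent rates. We assume only that it has the right dilute limit: for a projectile of one or two dipoles, the initial rapidity derivative of the $S$-matrix tends to that given by Mueller's cascade when $\as\to0$ at fixed $\bas$ and fixed target opacity.

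A dipole $(x,x')$ scatters off a given target configuration with the $S$-matrix $e^{-F}$, where
$$
F(x,x')=\tfrac12\as^2\sum_d\,[V_d(x)-V_d(x')]^2,\qquad V_d(x)=\ln\Big|\frac{x-y_1}{x-y_2}\Big|,\qquad d=(y_1,y_2).
$$
Therefore $\sum_{ij}q_iq_jF(x_i,x_j)\le0$ whenever $\sum_iq_i=0$. Take as the initial target $N$ copies of the dipole $(0,\infty)$, with $N\as^2/2\to1$. (A conformal map brings it to a finite position.) Its opacity is $F_0\to\ln^2|x/x'|$. Choose six points on the positive axis, with
$$
\ln x_i=(0,\,1,\,2,\,D,\,D+1,\,D+2),\qquad q_i=(1,-2,\,1,-1,\,2,-1).
$$
Then $\sum q_iq_jF_0(x_i,x_j)=0$. Let $\xi_{ij}=e^{F_0-F}-1$ at $(x_i,x_j)$. Every configuration obeys $\sum q_iq_j\ln(1+\xi_{ij})\ge0$, and hence
\begin{equation}\label{ineq}
\sum_{ij}q_iq_j\av{\xi_{ij}}+128\sum_{ij}\av{\xi_{ij}^2}\ge0 .
\end{equation}
Indeed, if all $|\xi_{ij}|\le1/2$ we use $|\ln(1+\xi)-\xi|\le\xi^2$. Otherwise $|\sum q_iq_j\xi_{ij}|\le64\max|\xi_{ij}|\le128\max\xi_{ij}^2$.

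The left hand side of \eq{ineq} vanishes at zero rapidity, so its initial derivative cannot be negative. It involves only the $S$-matrices of one dipole and of two coinciding dipoles. Boost invariance lets us compute the derivative by evolving these projectiles. As $\as\to0$, the derivative of $\langle\xi_{ij}^2\rangle$ tends to zero, and that of $\av{\xi_{ij}}$ tends to $Q(|\ln(x_i/x_j)|)$. Here
$$
Q(\ell)=\int dK\,\big[e^{2\ln|z|\,(\ell-\ln|z|)}-1\big]
$$
for the parent $(1,e^\ell)$, and $Q(0)=0$. The derivative of \eq{ineq} thus tends to
$$
{\rm const}-2\,\big[Q(D+2)-4Q(D+1)+6Q(D)-4Q(D-1)+Q(D-2)\big],
$$
with a constant independent of $D$.

The exponent in $Q$ has its maximum $\ell^2/2$ at $\ln|z|=\ell/2$. The rate per unit $\ln|z|$ is of order one for $1<\ln|z|<\ell-1$, it falls exponentially for $\ln|z|<-1$ and $\ln|z|>\ell+1$, and the bracket vanishes at the poles of $dK$. Hence $\ln Q(\ell)=\ell^2/2+O(\ln\ell)$. For large fixed $D$ the term $Q(D+2)$ dominates and the derivative is negative. So for small $\as$ no such evolution is boost invariant for all targets.

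Negative probabilities were found earlier for particular Hamiltonians and merging vertices \cite{IST,KLL}. In the toy model they can be removed by changing the rates \cite{MS,KLL}. \eq{ineq} shows that in two transverse dimensions no choice of rates removes them. The statement concerns exact invariance and leaves room for approximately invariant cascades \cite{AV}.

\section{Target correlations and the black disc limit}

Averages of BK solutions over their initial conditions are known to solve the hierarchy \cite{JKL}. \eq{cS} tells us which average an evolved target produces. The answer is simplest for small projectile dipoles. Let $L(p)=\av{e^{-pW}}$. By \eq{branch} it is a scaling solution of the BK equation:
\begin{equation}\label{L}
\omega\,p\,L'(p)=\int dK\,\big[L(pr')\,L(pr'')-L(p)\big],\qquad L(0)=1,\quad L'(0)=-1 .
\end{equation}
With $W_a(z)=M_a(z)/E(a,z)$, the exponent in \eq{cS} for two dipoles is
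\begin{equation}\label{avg}
P\int d\sigma(z)\;W_a(z)\,W_b(z),\qquad P=\lambda\,\phi(a,b),\qquad d\sigma=\frac{E(a,z)E(b,z)}{\phi(a,b)}\,d^2z ,
\end{equation}
where $d\sigma$ is a probability measure. Away from the end points of $a$, and including $z=\infty$, the field $W_a(z)$ is continuous in the mean. At finite $t$ this is Scheff\'e's lemma, since the terms of the sum are positive and continuous and its mean is constant. The limit $t\to\infty$ is uniform by \eq{Mconv}.

Let $a$ shrink to a point $z_0$ which is not an end point of $b$. Then $d\sigma$ concentrates in the logarithmic region $r_a\ll|z-z_0|\ll r_b$, where $W_a(z)\to W_a(\infty)$ and $W_b(z)\to W_b(z_0)$. For $n$ dipoles shrinking to $z_0$ at fixed $P_i=\lambda\phi(a_i,b)$ we therefore obtain
\begin{equation}\label{corr}
\gamma_{n1}\;\to\;\Big\langle\prod_{i=1}^n\big[1-L(P_i\,W)\big]\Big\rangle,\qquad
\cS(a,b;\lambda)\;\to\;\big\langle e^{-P\,W\,W'}\big\rangle ,
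\end{equation}
where $W'$ is an independent copy of $W$. All the correlations are fixed by the single function $L$, with no free parameters. The second formula has the form known from the toy model, where $W$ is exponentially distributed \cite{MU,MS}. A formal relation of this type between the loop sum and two BK solutions appears in Ref.~\cite{CG}.

In QCD, however, $W$ has a heavy tail. By \eq{Lp}, $\av{W^p}$ is finite for $1<p<3/2$. On the other hand, \eq{branch} gives $W^{3/2}\ge\sum_c(e^{-\omega t}r_cW_c)^{3/2}$, and the inequality is strict with positive probability. Since $\chi_{3/2}=\frac32\omega$, the two sides have equal means, which must then be infinite. In particular $\av{W^2}=\infty$, and \eq{corr} has no expansion in integer powers of $P$.

For equal $P_i=P$, Fatou's lemma now shows that $\gamma_{21}/\gamma_{11}^2\to\infty$ as $P\to0$. The constant correlation coefficients of Ref.~\cite{LL} therefore cannot describe an evolved dipole target. This is in line with the coordinate dependent pair correlations found in Ref.~\cite{HM}.

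We turn to $\lambda\to\infty$ for arbitrary fixed $a$ and $b$. We first need $L$ at large $p$. The function $H=-\ln L$ is increasing and concave, with $H(0)=0$ and $H'\le1$. \eq{L} becomes
$$
\omega\,pH'(p)=\int dK\,\big(1-e^{-\Delta}\big),\qquad\Delta=H(pr')+H(pr'')-H(p).
$$
The larger daughter has a size between $1-\rho$ and $1+\rho$, and $H$ is subadditive. Hence $0\le\Delta\le2p\rho$, and \eq{rate} gives $\omega pH'\le2\ln p+C$ at large $p$. For $\rho<1/2$, concavity then implies
$$
\Delta\ge H(p\rho)-p\rho\,H'(p/2)\ge H(p\rho)-C\rho\ln p .
$$
Keeping only $R/p<\rho<1/\ln^2p$, for any fixed $R>0$, we get $\omega pH'\ge2\ln p\,[1-e^{-H(R)}-o(1)]$. As $H(R)>0$, this shows that $H$ is unbounded, so $W>0$ with probability one. Letting $R\to\infty$ we find
\begin{equation}\label{LT}
-\ln L(p)=\frac{\ln^2p}{\omega}\,[1+o(1)],
\end{equation}
which is the Levin-Tuchin law \cite{LT} for this solution.

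Jensen's inequality for $d\sigma$ in \eq{avg} gives the upper bounds
$$
\cS_{BK}\le L(P),\qquad \cS\le\av{L(PW)} .
$$
The probability that $W<e^{-j}$ is at most $e\,L(e^j)$. Dividing the range of $W$ at the points $e^{-j}$, with $J$ the integer part of $\ln P$, we have
$$
\cS\le L(P)+e\,L(e^J)+e\sum_{j=0}^{J-1}L(e^j)\,L(Pe^{-j-1})\le\exp\Big(-\frac{\ln^2P}{2\omega}\,[1-o(1)]\Big).
$$
The last step uses \eq{LT} and $x^2+y^2\ge(x+y)^2/2$.

For the lower bound we make the rare fluctuations of Refs.~\cite{MS,IM} precise. Fix $0<\beta<1$, $\omega'>\omega/\beta$ and a small $\varepsilon$, and put $U=\ln\lambda/(2\omega)$. Require that for $u<U$ the leading dipole of $a$ has no splitting with $\rho>\varepsilon\,e^{-\omega'(U-u)}$. By \eq{rate} this has the probability $\exp(-\omega'U^2-O(U))$.

The allowed splittings $(u_i,\rho_i)$ with $u_i<U$ are still a Poisson process. Since $\omega'\beta>\omega$, the sum
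$$
\Sigma=\sum_ie^{\omega(U-u_i)}\rho_i^\beta
$$
has a mean below $C\varepsilon^\beta$. So $\Sigma\le2C\varepsilon^\beta$ with conditional probability at least $1/2$. Because $\sum_i\rho_i\le\Sigma$, the end points of the leading dipole, and of the dipoles it emits, then stay close to those of $a$. We impose the same conditions on $b$.

Let $c$ run over the emitted dipoles, taken at their birth rapidities $u_c$, and the leading dipole, taken at $u_c=U$. Define $d$ and $v_d$ likewise for the target. For these pairs $\eta$ stays away from $0$ and $\infty$, so $\phi(c,d)\le C\,r_c^\beta r_d^\beta$. All other branchings are unconstrained, and averaging over them gives
$$
\Big\langle\int d^2z\,M_aM_b\Big\rangle=\sum_{c,d}e^{-\omega(u_c+v_d)}\,\phi(c,d)\le C\,e^{-2\omega U}=C/\lambda .
$$
By Jensen's inequality, $\cS\ge\exp(-2\omega'U^2-O(U))$. For $\cS_{BK}$ only the projectile evolves. The same argument with $U=\ln\lambda/\omega$ gives $\cS_{BK}\ge\exp(-\omega'U^2-O(U))$.

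Since $\omega'$ can be taken arbitrarily close to $\omega$, the upper and lower bounds meet:
\begin{equation}\label{black}
-\ln\cS=\frac{\ln^2\lambda}{8\ln2}\,[1+o(1)],\qquad
-\ln\cS_{BK}=\frac{\ln^2\lambda}{4\ln2}\,[1+o(1)].
\end{equation}
The target correlations halve the exponent. The rare fluctuation argument \cite{MS,IM} exhibits configurations which give this factor. The upper bound shows that no other configurations change it.

\eq{black} refers to the limit (\ref{cS}), in which $T\to\infty$ is taken before $\lambda\to\infty$. In terms of the rapidity $\Delta Y$ beyond the onset of unitarisation it reads $-\ln\cS\simeq\frac14\kappa\,(\bas\Delta Y)^2$, with $\kappa=8\ln2$. This is the form found in Refs.~\cite{IM,LE}, but there $\kappa$ is the slope of the saturation scale, about $4.88$ for the full kernel. The difference arises because two fixed dipoles at weak coupling reach the unitarity limit at the BFKL saddle point $\nu=0$. We make no claim about the higher energies at which each cascade saturates by itself.

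\end{document}
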